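\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[inline]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\renewcommand{\P}{\mathbb P}
\newcommand{\kk}{\Bbbk}
\newcommand{\bA}{\mathbf A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cHom}{\mathcal Hom}
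\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Db}{D^{b}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ob}{ob}

\title{A birational Torelli theorem for embedded atoms of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a del Pezzo surface of Picard rank one and degree at most $4$, or a minimal geometrically rational conic bundle of degree at most $2$, over a field of characteristic zero. We prove that the Kuznetsov component of $X$ has a Fourier--Mukai embedding into the derived category of a geometrically rational surface $Y$ if and only if $Y$ is birational to $X$. So this component determines the birational class in whichever semi-orthogonal decomposition it occurs, although the Jordan--H\"older property fails for rational surfaces. For del Pezzo surfaces we allow arbitrary exact embeddings and group actions. As special cases we obtain the categorical Torelli theorem for minimal del Pezzo surfaces of every degree $\le 4$, and a uniform proof that such surfaces are birational only when they are isomorphic.
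\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Kuznetsov~\cite{Ku16} proposed to extract birational invariants of a variety $Y$ from its derived category. One splits $\Db(Y)$ into semi-orthogonal components and discards those that could come from centres of blow-ups. The obstacle is that semi-orthogonal decompositions lack the Jordan--H\"older property~\cite{BBS,Ku13}. It fails already for rational surfaces, which can even contain phantoms~\cite{Kr}. A component of an arbitrary decomposition therefore has no evident birational meaning.

For geometrically rational surfaces over non-closed fields, Auel--Bernardara~\cite{AB}, Bernardara--Durighetto~\cite{BD} and Elagin--Schneider--Shinder~\cite{ESS} avoid this obstacle. They use only decompositions built from a minimal model $X$, and compare them along Sarkisov links. If $K_X^2\le 4$, such a decomposition has one large component, called the \emph{Kuznetsov component} or the \emph{big atom} of $X$:
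$$
\bA_X=\begin{cases}
\cO_X^\perp & \text{if $X$ is a del Pezzo surface of Picard rank one,}\\
\ker f_* & \text{if $f\colon X\to C$ is a conic bundle.}
\end{cases}
$$
By~\cite{ESS}, the derived category of each surface birational to $X$ contains $\bA_X$. Elagin~\cite{El} proved that a quartic del Pezzo surface over a perfect field of characteristic $\ne2$ is determined by $\bA_X$, taken up to Fourier--Mukai equivalence. For cubic surfaces over an algebraically closed field the corresponding theorem is in~\cite{LZ1}.

These results compare a distinguished subcategory on one surface with a distinguished subcategory on another. Kuznetsov's proposal raises a stronger question:
\begin{quote}
Suppose that $\bA_X$ occurs in \emph{some} semi-orthogonal decomposition of $\Db(Y)$. Must the surface $Y$ be birational to $X$?
\end{quote}
We show that the answer is positive. No positivity is assumed for $-K_Y$, and the Picard rank of $Y$ is unbounded. We begin with the equivariant statement.

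\begin{theoremintro}[Theorem~\ref{th_G}]\label{introA}
Let $\kk$ be an algebraically closed field of characteristic zero and let $G$ be a group. Let $X$ be a $G$-minimal del Pezzo surface of degree $\le4$ and let $Y$ be a rational $G$-surface. If there is an equivariant fully faithful functor $\bA_X\to\Db(Y)$, then every $G$-minimal model of $Y$ is $G$-isomorphic to $X$.
\end{theoremintro}

Applied to a Galois group, this gives the arithmetic statement.

\begin{theoremintro}[Theorem~\ref{th_field}]\label{introB}
Let $X$ be a del Pezzo surface of Picard rank one and degree $\le4$ over a field $\kk$ of characteristic zero. For a geometrically rational surface $Y$ over $\kk$, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item there is a birational morphism $Y\to X$;
\item $Y$ is birational to $X$;
\item there is a $\kk$-linear exact fully faithful functor $\bA_X\to\Db(Y)$.
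\end{enumerate}
\end{theoremintro}

Suppose that $Y$ is also a del Pezzo surface of Picard rank one. Then (c)~$\Rightarrow$~(a) contains the categorical Torelli theorem for such surfaces in degrees $1,2,3,4$, without a Fourier--Mukai hypothesis. The implication (b)~$\Rightarrow$~(a) recovers the theorems of Segre, Manin and Iskovskikh in degrees $\le3$ (see~\cite{Ma,Is96}) and of~\cite{El,ESS,ST} in degree $4$. Our proof uses neither these theorems nor Sarkisov links.

The method also applies to conic bundles.

\begin{theoremintro}[Theorem~\ref{th_conic}]\label{introC}
Let $X\to C$ be a relatively minimal conic bundle over a smooth conic, over a field of characteristic zero, with $K_X^2\le2$. A geometrically rational surface $Y$ is birational to $X$ if and only if there is a fully faithful functor $\bA_X\to\Db(Y)$ of Fourier--Mukai type.
\end{theoremintro}

Conic bundles with $K_X^2=3$ are not minimal surfaces. Hence Theorems~\ref{introB} and~\ref{introC} cover all minimal geometrically rational surfaces with a big atom, except for conic bundles with $K_X^2=4$. We do not treat that case, nor positive characteristic.

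\medskip
Here is the idea of the proof. Let $\Phi\colon\bA_X\to\Db(Y)$ be an embedding and let $Z$ be a minimal model of $Y$. A lattice argument in the spirit of Clemens and Griffiths shows that $X$ and $Z$ have the same root system. The real task is to compare their moduli, which $K_0$ does not see.

We deform $Y$ and $\Phi$ to general position. To a complex on $Y$ we attach its \emph{skeleton}, a list of torsion sheaves on $Y$ and semistable bundles on $Z$. Passing to skeleta can only decrease $\Ext^1$, and every deformation of a skeleton comes from a deformation of the complex. For a line $l\subset X$, we add up the dimensions of $\Ext^1$ between $\Phi(\cO_l(-1))$ and its translates under the group. The sum is just large enough to allow one summand of the skeleton to have a non-zero component in the root space, and this summand is then of a standard form. Finally we smooth pairs of lines to conics. This transports each pencil of conics on $X$, together with its degenerate members, to $Z$. The cross-ratios of the degenerate members determine the surface.

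The inequality for skeleta rests on Mukai's lemma~\cite{Mu}, and we use the theory of rigid bundles of Kuleshov and Orlov~\cite{KO}. Pirozhkov~\cite{Pi} applied rigid bundles to admissible subcategories of $\P^2$. Moving the centres of a blow-up while keeping an exceptional collection is also a step in the work of Lin and Zhang~\cite{LZ2} on Orlov's conjecture.

Section~\ref{sec_prelim} develops these tools. Theorems~\ref{introA} and~\ref{introB} are proved in Section~\ref{sec_main}, and Theorem~\ref{introC} in Section~\ref{sec_conic}.

\subsection{Conventions}

All fields have characteristic zero, and $\kk$ is algebraically closed unless we say otherwise. Surfaces are smooth and projective. A rational \emph{$G$-surface} carries an action of $G$ by automorphisms of schemes, possibly non-trivial on $\kk$, and $G$ is required to act on its Picard group through a finite quotient. All $G$-surfaces in one statement induce the same action on $\kk$. Morphisms between them are $\kk$-linear. We write $gE$ for $g_*E$, and $\hom$, $\ext^i$ for dimensions. A sheaf $F$ is \emph{rigid} if $\Ext^1(F,F)=0$.

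An \emph{embedding} is a $\kk$-linear exact fully faithful functor. We call $\Phi\colon\bA_X\to\Db(Y)$ \emph{equivariant} if $\Phi(gE)\cong g\Phi(E)$ for all $g$ and $E$; no coherence is required. It is \emph{of Fourier--Mukai type} if its composition with the projection $\Db(X)\to\bA_X$ is a Fourier--Mukai functor.

\section{Preliminaries}\label{sec_prelim}

\subsection{Root lattices}

Let $S$ be a rational $G$-surface. Let $N(S)\subset\Pic S$ be the orthogonal complement of $(\Pic S)^G$, with the positive definite norm $|D|^2=-D^2$. Any class can be written as
$$D=u(D)+w(D),$$
where $u(D)$ is the average of the orbit of $D$ and $w(D)\in N(S)_\Q$.

A \emph{$G$-minimal model} of $S$ is the target of a birational $G$-morphism from $S$ that admits no further equivariant contraction. It is of one of two kinds~\cite{Is79,ESS}:
\begin{itemize}
\item a \emph{$G$-minimal del Pezzo surface}, that is, one with invariant Picard rank $1$;
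\item a \emph{$G$-conic bundle}, that is, an equivariant conic bundle with invariant Picard rank $2$. The two components of each singular fibre are then exchanged by some element of $G$.
\end{itemize}
A \emph{line} means a $(-1)$-curve in the first case and a component of a singular fibre in the second.

For a $G$-minimal del Pezzo surface of degree $d=1,2,3,4$, the lattice $N$ is $E_8,E_7,E_6,D_5$, and $|w(l)|^2=1+1/d$ for a line $l$. For $d\le3$ this is the least norm of a non-zero vector of the dual lattice $N^*$. For a $G$-conic bundle with $n=8-K^2$ singular fibres, $N=D_n\subset\Z^n$, and the vectors $w(l)$ are $\pm\varepsilon_1,\dots,\pm\varepsilon_n$, where the $\varepsilon_j$ form the standard basis. Vectors of $D_n^*$ outside $\Z^n$ have norm at least $n/4$.

From now on $X$ is a del Pezzo surface of degree $d\le4$ or a conic bundle with $n\ge6$. For an embedding $\Phi\colon\bA_X\to\Db(Y)$ and a line $l\subset X$ we put
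$$S_l=\Phi(\cO_l(-1)).$$
Given a contraction $\pi\colon Y\to Z$, we regard $N(Z)$ as a sublattice of $N(Y)$. We write $\overline D$ for the orthogonal projection of $D\in(\Pic Y)_\Q$ to $N(Z)_\Q$. If $D$ is integral, then $\overline D\in N(Z)^*$.

\begin{lemma}\label{lem_lattice}
Let $X$ be a $G$-minimal del Pezzo surface or a $G$-conic bundle as above. Let $\Phi\colon\bA_X\to\Db(Y)$ be an equivariant embedding, and let $\pi\colon Y\to Z$ be any $G$-minimal model. Then $Z$ has the same kind and degree as $X$, and there is an isometry $\iota\colon N(X)\xrightarrow{\sim}N(Z)$ such that
\begin{equation}\label{eq_iota}
\overline{c_1(S_l)}=\iota(w(l))\quad\text{for all lines $l\subset X$.}
\end{equation}
\end{lemma}

\begin{proof}
For a rational $G$-surface $S$, the map $(\rank,c_1,\chi)$ identifies $K_0(S)$ with $\Z\oplus\Pic S\oplus\Z$ equivariantly. So $c_1$ identifies the classes of average zero with $N(S)$. For such a class $v$ and any $v'$, Riemann--Roch gives
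\begin{equation}\label{eq_pairing}
\chi(v,v')=\chi(v',v)=-c_1(v)\cdot c_1(v').
\end{equation}
On $X$, all classes of average zero lie in $K_0(\bA_X)$. The subcategory $\Phi(\bA_X)$ is $G$-invariant, and it is admissible because it has a full exceptional collection. By~\eqref{eq_pairing}, $\Phi$ therefore identifies $N(X)$ with an orthogonal direct summand of $N(Y)$.

On the other hand, blowing up an orbit of $m$ points adds an orthogonal summand $A_{m-1}$. So $N(Y)$ is the orthogonal sum of $N(Z)$ and lattices of type $A$. By Eichler's theorem~\cite{Kn}, the indecomposable orthogonal summands of a definite lattice are unique as sublattices. Since $N(X)$ is of type $D$ or $E$ and has rank $\ge5$, its image is $N(Z)$. This defines $\iota$, and~\eqref{eq_iota} follows from~\eqref{eq_pairing}.

The lattice determines the kind and degree of $Z$, once we exclude a $G$-conic bundle with $n=5$. Let $h$ be the fibre class of such a bundle. Comparing discriminants gives $(\Pic Z)^G=\Z K\oplus\Z h$. The class $-K-h$ is effective by Riemann--Roch, has square $-1$, and is positive on vertical curves. So the reduced sum $F$ of its horizontal fixed components is non-zero and invariant. Hence $F\sim-K-bh$ with $b\ge1$. As $F^2=3-4b$ is odd, $F$ is not a sum of two conjugate sections. Thus $F$ is irreducible of arithmetic genus $1-b$, and $b=1$. Then $F$ is an invariant $(-1)$-curve, contrary to minimality.
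\end{proof}

After a deformation we will keep the action of $G$ on $\Pic X$ but not on $X$. The next definition records what remains.

\begin{definition}
An \emph{embedding datum} consists of:
\begin{itemize}
\item a rational $G$-surface $Y$ with a $G$-minimal model $\pi\colon Y\to Z$;
\item a surface $X$ of the same kind and degree as $Z$, with an isometric action of $G$ on $\Pic X$ that preserves $K_X$ and the set of lines and has the same invariant rank as on $\Pic Z$;
\item an embedding $\Phi\colon\bA_X\to\Db(Y)$ of Fourier--Mukai type such that $gS_l\cong S_{gl}$ for all $g,l$, and such that~\eqref{eq_iota} holds for an isometry $\iota$.
\end{itemize}
\end{definition}

The isometry $\iota$ is equivariant, because the vectors $w(l)$ span $N(X)_\Q$.

\subsection{Sheaves on del Pezzo surfaces}

\begin{theorem}[{\cite[\S2 and Th.~5.2]{KO}}]\label{th_KO}
On a del Pezzo surface, every rigid vector bundle is a direct sum of exceptional bundles. Exceptional bundles are slope stable with respect to $-K$. Every exceptional object is a shift of an exceptional bundle or of a line bundle on a $(-1)$-curve.
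\end{theorem}

On any rational surface, a class $v$ of rank $r$ satisfies
\begin{equation}\label{eq_RR}
\chi(v,v)=2r\chi(v)-r^2+r\,c_1(v)\cdot K-c_1(v)^2 .
\end{equation}
Let $\rho(E)$ be the left mutation of $E\otimes\omega^{-1}$ through $\cO$. Then $\rho$ is an autoequivalence of $\cO^\perp$, and for a $(-1)$-curve $e$ we have
\begin{equation}\label{eq_rho}
\rho(\cO_e(-1))\cong\cO(-e)[1].
\end{equation}

\begin{lemma}\label{lem_bundles}
Let $Z$ be a $G$-minimal del Pezzo surface of degree $d\le4$, and let $\mu\in\Q$. There is an embedding $\Psi\colon\bA_Z\to\Db(Z)$, composed of a power of $\rho$, a twist by a power of $\omega_Z$ and a shift, with the following property. Every exceptional bundle $F$ of slope $\mu$ with $|w(c_1F)|^2=1+1/d$ is an even shift of $\Psi(\cO_e(-1))$ for some line $e$.
\end{lemma}

\begin{proof}
Put $r=\rank F$ and $\delta=-K_Z\cdot c_1(F)$. After a twist, $-d<\mu=\delta/r\le0$. As $F$ is stable and $F\not\cong\cO$, we have $H^0(F)=H^2(F)=0$, so $\chi(F)\le0$. Substitute $\chi(F,F)=1$ and $c_1^2=\delta^2/d-1-1/d$ in~\eqref{eq_RR}. This gives
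$$2dr\,\chi(F)=q(r,\delta)-1,\qquad\text{where}\quad q(r,\delta)=dr^2+dr\delta+\delta^2.$$
The form $q$ is non-negative for $d\le4$. Hence $\chi(F)=0$ and $q(r,\delta)=1$. Thus $F\in\bA_Z$, and $(r,\delta)$ is a coprime pair determined by $\mu$.

Up to sign, the solutions of $q=1$ for $d\le3$ are $(0,1)$ and $(1,-1)$, together with $(1,0)$ if $d=1$ and $(1,-2)$ if $d=3$. For $d=4$ they are the pairs $(r,1-2r)$. The functor $\rho$ acts by $(r,\delta)\mapsto(r-\delta-dr,\ \delta+dr)$, and in each case it is transitive on these solutions up to sign. So for some $j$ depending only on $\mu$, the exceptional object $\rho^{-j}F\in\bA_Z$ has rank zero and a fixed degree $\pm1$. By Theorem~\ref{th_KO} it is a shift of some $\cO_e(-1)$. The degree fixes the parity of the shift.
\end{proof}

\begin{lemma}\label{lem_smoothing}
Let $\Delta$ be a reduced curve on a rational surface $S$, such that a general member of $|\Delta|$ is smooth and connected. Every torsion-free sheaf of rank one on $\Delta$ is a flat limit of line bundles on smooth members of $|\Delta|$.
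\end{lemma}

\begin{proof}
Up to a twist, the sheaf is the ideal of a subscheme of $\Delta$ of some finite length $m$. The scheme $\Hilb^m\Delta$ is locally cut out by $m$ equations in $\Hilb^mS$, so its components have dimension $\ge m$. Subschemes of length $a$ at a fixed point of $S$ form a family of dimension $a-1$ by~\cite{Br}. Hence a general point of each component avoids the singularities of $\Delta$, and our sheaf is a limit of line bundles on $\Delta$. These deform together with $\Delta$, since $H^2(\cO_\Delta)=0$.
\end{proof}

For a del Pezzo surface $X$, let $\cM$ be the stack of one-dimensional sheaves $T$ on $X$ with $H^\bullet(T)=0$. Such a sheaf is semistable of slope zero for $\chi/(-K_X\cdot c_1)$, and $T\otimes\omega_X$ is semistable of slope $-1$. So $\Ext^2(T,T)=0$ and $\cM$ is smooth. For a set $O$ of lines put $T_O=\bigoplus_{l\in O}\cO_l(-1)$.

\begin{lemma}\label{lem_connected}
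If the sums of the lines in $O$ and $O'$ have classes $-mK_X$ and $-m'K_X$, then $T_O^{\oplus m'}$ and $T_{O'}^{\oplus m}$ lie in the same irreducible component of $\cM$.
\end{lemma}

\begin{proof}
Let $J_m\subset\cM$ be the irreducible locus of line bundles on smooth members of $|{-mK_X}|$. By Lemma~\ref{lem_smoothing}, its closure contains $T_O$ and the direct sum of $m$ general members of $J_1$. So both sheaves lie in the connected component that contains the direct sums of $mm'$ members of $J_1$. This component is irreducible because $\cM$ is smooth.
\end{proof}

\begin{lemma}\label{lem_marked}
Let $X,X'$ be del Pezzo surfaces of degree $\le4$ and let $\theta\colon\Pic X\xrightarrow{\sim}\Pic X'$ be an isometry taking lines to lines. Suppose that for each pencil of conics $|h|$ on $X$ there is an isomorphism $|h|\to|\theta h|$ taking every reducible member $l+l'$ to $\theta l+\theta l'$. Then $\theta$ is induced by a unique isomorphism $X\to X'$.
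\end{lemma}

\begin{proof}
Present $X$ as the blow-up of $\P^2$ at the points
$$(1:0:0),\ (0:1:0),\ (0:0:1),\ (1:1:1),\ (x_j:y_j:1),\qquad 5\le j\le9-d.$$
Present $X'$ in the same way, using the images of the exceptional curves under $\theta$. Lines through the first point give a pencil of conics whose reducible members lie at $\infty,0,1,y_j$. For the second point they lie at $\infty,0,1,x_j$. So the numbers $x_j,y_j$ agree for $X$ and $X'$. The isomorphism is unique because it must fix four points of $\P^2$ in general position.
\end{proof}

\subsection{Rigid torsion sheaves}

We use Mukai's lemma~\cite{Mu} in the following form.

\begin{lemma}\label{lem_Mukai}
Let $0\to A\to F\to B\to0$ and $0\to A'\to F'\to B'\to0$ be exact sequences of sheaves with $\Hom(A,B')=\Ext^2(B,A')=0$. Then
$$\ext^1(A,A')+\ext^1(B,B')\le\ext^1(F,F').$$
\end{lemma}

\begin{proof}
Consider the spectral sequence of the induced filtration on $\mathrm{RHom}(F,F')$. The only differentials meeting $\Ext^1(A,A')\oplus\Ext^1(B,B')$ come from $\Hom(A,B')$ and go to $\Ext^2(B,A')$.
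\end{proof}

Call a rational surface \emph{good} if $K\cdot c<0$ for every irreducible rational curve $c$ on it, singular or not. The next lemma is a variant of a result of de Fernex~\cite{dF}.

\begin{lemma}\label{lem_good}
The geometric generic fibre of the versal deformation of a rational surface $Y$ is good.
\end{lemma}

\begin{proof}
A rational curve specialises to a sum of rational curves. So goodness passes from a fibre to its generisations. By versality it suffices to find one deformation of $Y$ with good geometric generic fibre.

We may assume that $Y$ is an iterated blow-up of a Hirzebruch surface. Deform the latter to $\F_0$ or $\F_1$, and move the centres to generic points. The result specialises to the blow-up of $\F_0$ or $\F_1$ at generic points of a smooth anticanonical curve. On this surface the strict transform $\Delta$ of that curve is anticanonical and has genus one. So a rational curve $c$ satisfies $-K\cdot c=\Delta\cdot c\ge0$. If equality holds, then $\cO(c)|_\Delta$ is trivial. As the centres are generic on $\Delta$, the class of $c$ is then pulled back from $\F_0$ or $\F_1$. This is impossible, since $-K$ is ample there.
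\end{proof}

\begin{lemma}\label{lem_torsion}
A rigid torsion sheaf $T$ on a good surface is pure of dimension one and is supported on a disjoint union of $(-1)$-curves.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem_Mukai}, the maximal zero-dimensional subsheaf $T_0$ is rigid. Since $\chi(T_0,T_0)=0$, it vanishes.

Let $\Delta$ be the scheme-theoretic support of $T$. Line bundles on $\Delta$ of degree zero on each component form a connected group $\Pic^0\Delta$. By rigidity, the subgroup of those $L$ with $T\otimes L\cong T$ is open, so it is the whole group. The group $\Pic^0\Delta$ surjects onto the Jacobian of the normalisation of any component $c$. Taking the determinant of the pull-back of $T$ modulo torsion, we see that this Jacobian is killed by a positive integer. So $c$ is rational, and $K\cdot c<0$.

Choose a Cartier divisor $P\subset\Delta$ cutting each component $c$ transversally at $-K\cdot c$ general points. Then $T(-P)\cong T\otimes\omega$, and $\Ext^1(T,T\otimes\omega)=\Ext^1(T,T)^*=0$. Hence $\End(T)\to\End(T|_P)$ is surjective. Lifting idempotents gives $T=\bigoplus T_c$, with $T_c$ supported on $c$.

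Write $c_1(T_c)=m_cc$. Then $\chi(T_c,T_{c'})=-m_cm_{c'}\,c\cdot c'$. By rigidity this number is positive for $c=c'$ and non-negative otherwise. So the components are disjoint $(-1)$-curves.
\end{proof}

\subsection{The skeleton of a complex}

Fix an embedding datum. Let $H=-K_Z$ in the del Pezzo case, and let $H$ be the fibre class in the conic bundle case. Slopes of sheaves on $Z$ and $Y$ are taken with respect to $H$ and $\pi^*H$. Note that $\omega_Y$ has negative slope. The \emph{hull} of a torsion-free sheaf $F$ on $Y$ is the vector bundle $(\pi_*F)^{\vee\vee}$ on $Z$. It has the same slope as $F$, and it is semistable exactly when $F$ is.

A \emph{position} is a pair $p=(i,\mu)$ with $i\in\Z$ and $\mu\in\Q\cup\{\infty\}$.

\begin{definition}
Let $E\in\Db(Y)$. The \emph{factor} of $E$ at $(i,\infty)$ is the torsion subsheaf of $\mathcal H^i(E)$. For $\mu\in\Q$, the factor at $(i,\mu)$ is the Harder--Narasimhan factor of slope $\mu$ of $\mathcal H^i(E)$ modulo torsion. The \emph{entry} $E_p$ is the factor itself if $\mu=\infty$, and its hull otherwise. The \emph{skeleton} of $E$ is the list of its entries.
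\end{definition}

The construction is additive and functorial, and it commutes with $G$.

\begin{lemma}\label{lem_ineq}
For $E,E'\in\Db(Y)$ one has $\sum_p\ext^1(E_p,E'_p)\le\ext^1(E,E')$.
\end{lemma}

\begin{proof}
The spectral sequence
$$E_2^{a,b}=\bigoplus_i\Ext^a(\mathcal H^iE,\mathcal H^{i+b}E')\Rightarrow\Ext^{a+b}(E,E')$$
lives in the columns $a=0,1,2$, so the middle column survives. This reduces the claim to sheaves. Lemma~\ref{lem_Mukai} applies at each step of the filtration by slopes, because twisting by $\omega_Y$ lowers finite slopes. So the inequality holds for the factors.

Let $F,F'$ be torsion-free, with hulls $V,V'$. Then $H^1(\pi_*\cHom(F,F'))$ injects into $\Ext^1(F,F')$. It also surjects onto $\Ext^1(V,V')$, since $\pi_*\cHom(F,F')$ is a subsheaf of finite colength in $\cHom(V,V')$.
\end{proof}

\begin{lemma}\label{lem_lift}
Let $T\in\bA_X$ be a sheaf and put $E=\Phi(T)$. Let $\cV$ be a flat deformation of an entry $E_p$ over a smooth pointed variety $(U,0)$. After shrinking $U$, there is a flat deformation $\cT$ of $T$ in $\bA_X$ such that, for all $s\in U$,
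$$\Phi(\cT_s)_p\cong\cV_s,\qquad\Phi(\cT_s)_{p'}\cong E_{p'}\quad\text{for $p'\ne p$}.$$
If the Kodaira--Spencer map of $\cV$ at $0$ is injective, then so is that of $\cT$.
\end{lemma}

\begin{proof}
We first deform the factor $F$ of $E$ at $p$. If $F$ is torsion, we use $\cV$ itself. Otherwise $F\subset\pi^*E_p\otimes\cO(\Xi)$ for an exceptional divisor $\Xi$, and the quotient $Q$ is a sheaf on $\pi^{-1}(\Sigma)$ for a finite subscheme $\Sigma\subset Z$. Shrink $U$ so that $\cV$ is locally free with semistable fibres and is constant on $\Sigma\times U$. The kernel of the resulting surjection $\pi^*\cV\otimes\cO(\Xi)\to Q\boxtimes\cO_U$ is a flat deformation of $F$. Its fibres have hulls $\cV_s$. We keep the other factors constant.

Order the factors by increasing degree $i$, and within a degree by decreasing slope. Then $E$ is built by successive extensions with classes in $\Ext^1(B,A)$. Here $B$ is a factor placed in its degree, and $A$ is built from earlier factors. We have $\Ext^2(B,A)=0$. For factors in different degrees this holds because $\dim Y=2$, and in the same degree it follows from Serre duality and slopes. By cohomology and base change, each extension class extends over a neighbourhood of $0$. We obtain $\cE\in\Db(Y\times U)$ with $\cE_0\cong E$, whose fibres have the required skeleta.

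Let $\cT$ be the image of $\cE$ under the right adjoint of $\Phi$, relative to $U$. The cone of $\Phi(\cT)\to\cE$ vanishes over $0$, hence near $0$. Since $\cT_0=T$ is a sheaf, $\cT$ is a flat family of sheaves near $0$.

A tangent vector at $0$ defines self-extensions $\tilde T$ of $T$ and $\tilde V$ of $E_p$. The complex $\Phi(\tilde T)$ is built in the same way from self-extensions of the factors, so its entry at $p$ is $\tilde V$. If $\tilde T$ splits, then $\tilde V\cong E_p\oplus E_p$. Counting homomorphisms from $E_p$ shows that the extension $\tilde V$ splits too.
\end{proof}

Let $|h|$ be a pencil of conics on $X$. In the conic bundle case we take the pencil of fibres. For a smooth member $X_t$ put $E_t=\Phi(\cO_{X_t}(-1))$, where $\cO_{X_t}(-1)$ has degree $-1$. ``Almost all'' will mean all but finitely many.

\begin{lemma}\label{lem_pencil}
Let $X_{t_0}=l+l'$ be a reducible member of $|h|$. Let $\cV$ be a flat deformation of $(S_l\oplus S_{l'})_p$ over a smooth connected pointed curve $(U,0)$, and let $\sigma\colon U\to\P^1$ be a non-constant morphism. Suppose that for $s,s'$ outside a finite set
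$$\cV_s\cong\cV_{s'}\ \Longrightarrow\ \sigma(s)=\sigma(s')\ \Longrightarrow\ \Ext^1(\cV_s,\cV_{s'})\ne0.$$
Then there is an isomorphism $\varphi\colon|h|\to\P^1$ with $\varphi(t_0)=\sigma(0)$ and with the following property. For almost all $t$, we have $(E_t)_p\cong\cV_s$ for some $s$ with $\sigma(s)=\varphi(t)$, and the other entries of $E_t$ are those of $S_l\oplus S_{l'}$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem_lift} to $T=\cO_l(-1)\oplus\cO_{l'}(-1)$. The Fitting support of $\cT$ defines a morphism $\tau\colon U\to|h|$ with $\tau(0)=t_0$. Only three sheaves without cohomology have Fitting support $l+l'$: the sheaf $T$ and the line bundles of bidegrees $(0,-1)$ and $(-1,0)$. The sheaves $\cV_s$ fall into infinitely many isomorphism classes, so $\tau$ is non-constant. Hence $\Phi(\cT_s)\cong E_{\tau(s)}$ for almost all $s$.

Take $s,s'$ outside a finite set. If $\tau(s)=\tau(s')$, then $\cV_s\cong\cV_{s'}$, so $\sigma(s)=\sigma(s')$. If $\sigma(s)=\sigma(s')$, then $\Ext^1(\cT_s,\cT_{s'})\ne0$ by Lemma~\ref{lem_ineq}. Distinct members of $|h|$ are disjoint, so $\tau(s)=\tau(s')$. Therefore $\sigma=\varphi\tau$ for an isomorphism $\varphi$.
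\end{proof}

\subsection{Deforming an embedding}\label{sec_deform}

Let $X,Y,Z,\Phi$ be as in Lemma~\ref{lem_lattice}. Since $H^2(T_Y)=H^2(\cO_Y)=0$, the surface $Y$ has a projective versal deformation over a power series ring. We use it in two situations.
\begin{enumerate}
\item $X$ is a del Pezzo surface. Then $H^0(T_Y)\subset H^0(T_Z)=0$. So the deformation $\cY$ over $R=\kk[[z_1,\dots,z_m]]$ is universal, and $G$ acts on $R$ and $\cY$.
\item $G=\Gal(\kk/\kk_0)$, and $Y$ is defined over $\kk_0$. We take the versal deformation over $R_0=\kk_0[[z_1,\dots,z_m]]$ and its base change $\cY$ to $R=R_0\otimes_{\kk_0}\kk$. Each construction below takes place over the complete ring $R_0\otimes_{\kk_0}L$ for some finite extension $L/\kk_0$.
\end{enumerate}
Let $\overline K$ be an algebraic closure of the fraction field of $R$. The subscript $\eta$ denotes base change to $\overline K$. Let $\tilde G$ be the group of pairs consisting of an element $g\in G$ and an extension to $\overline K$ of its action on $R$. It acts on $Y_\eta$, and it acts on $\Pic Y_\eta=\Pic Y$ through its quotient $G$. Contractions of $(-1)$-curves and conic bundle structures deform. So we have a contraction $\cY\to\cZ$, and $Z_\eta$ is a $\tilde G$-minimal model of $Y_\eta$. The surface $Y_\eta$ is good by Lemma~\ref{lem_good}.

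\begin{prop}\label{prop_deform}
There are a deformation $\cX$ of $X$ over $R$ and an $R$-linear Fourier--Mukai embedding $\Phi_R\colon\bA_\cX\to\Db(\cY)$ such that $(X_\eta,Y_\eta,Z_\eta,\Phi_\eta)$ is an embedding datum for $\tilde G$. The closed fibre of $\Phi_R$ agrees with $\Phi$ on the sheaves $\cO_l(-1)$ and, in the conic bundle case, on the sheaves $\cO_{X_t}(-1)$.
\end{prop}

\begin{proof}
The category $\bA_X$ has a full strong exceptional collection $(P_1,P_2,Q_1,Q_2,\dots)$ in which the $Q_i$ are mutually orthogonal.
\begin{itemize}
\item If $X$ is a del Pezzo surface, write it as a blow-up of $\P^2$ with hyperplane class $L$ and exceptional curves $l_i$. Take $P_1=\cO(-2L)$, $P_2=\cO(-L)$ and $Q_i=\cO(-l_i)$.
\item If $X$ is a conic bundle, choose a section $c$, and let $l_i$ be the lines meeting it. Take $P_1=\cO(-c-h)$, $P_2=\cO(-c)$ and $Q_i=\cO_{l_i}(-1)$.
\end{itemize}
Both are mutations of Orlov's collections on a blow-up. Let $P$ be the direct sum of the collection and put $\Lambda=\End P$. This algebra is described by the surjections
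$$\Hom(P_1,P_2)\otimes\Hom(P_2,Q_i)\to\Hom(P_1,Q_i),$$
whose kernels are one-dimensional. In the first case the kernel is spanned by a tensor of rank two in $\kk^3\otimes\kk^2$. The plane it spans in $\kk^3$ consists of the linear forms vanishing at the $i$-th centre. In the second case the kernel is the line in $\kk^2$ given by the $i$-th singular fibre.

The complex $\Phi(P)$ has no self-extensions in non-zero degrees. So it lifts, summand by summand, to a perfect complex on $\cY$ by~\cite[\S3]{Li}. The derived endomorphism algebra of the lift is concentrated in degree zero, and it is a flat deformation $\Lambda_R$ of $\Lambda$. It is described by surjections of the same shape, whose kernels define $R$-points of $\P^2$ or $\P^1$. Up to a change of basis in the modules $\Hom(P_2,Q_i)$, these points determine the kernels, and hence $\Lambda_R$.

In the first case, let $\cX$ be the blow-up of $\P^2_R$ at these points. In the second case, $X$ is a blow-up of a Hirzebruch surface at points outside $c$. We obtain $\cX$ by lifting the centres to sections over the given $R$-points of $\P^1$. In both cases the standard collection in $\bA_\cX$ has endomorphism algebra $\Lambda_R$. Tilting now gives $\Phi_R$, compatibly with base change.

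Let $T$ be one of the sheaves in the statement. Then $\Ext^\bullet(P,T)$ is concentrated in one degree, so this $\Lambda$-module determines $T$. Hence the closed fibre of $\Phi_R$ takes $T$ to $\Phi(T)$. The complexes $g\Phi_R(\cO_l(-1))$ and $\Phi_R(\cO_{gl}(-1))$ lift the same exceptional object, so they are isomorphic. Condition~\eqref{eq_iota} is numerical and persists.
\end{proof}

\section{Main results}\label{sec_main}

\subsection{The case of a good surface}\label{sec_good}

This subsection proves the following statement.

\begin{prop}\label{prop_good}
Let $(X,Y,Z,\Phi)$ be an embedding datum in which $X$ is a del Pezzo surface and $Y$ is good. Then there is an isomorphism $X\to Z$ that is equivariant on Picard groups.
\end{prop}

By Lemma~\ref{lem_ineq}, all entries of $S_l$ are rigid. By Theorem~\ref{th_KO} and Lemma~\ref{lem_torsion}, each entry is a direct sum of exceptional bundles on $Z$, or of sheaves on disjoint $(-1)$-curves of $Y$. We call these summands the \emph{pieces} of $S_l$, and we list them with repetitions. Choose a finite quotient $\Gamma$ of $G$ that acts on $\Pic X$, on $\Pic Y$, and on the isomorphism classes of the pieces of all the $S_l$. Subscripts on $\Gamma$ denote stabilisers.

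For a bundle piece $F$ put $m_F=1$ and $w_F=w(c_1F)$. For a piece on a curve $e$, define $m_F$ by $c_1(F)=m_Fe$, put $w_F=w(e)$, and let $\Gamma_F$ mean $\Gamma_e$. A factor and its hull have the same first Chern class up to exceptional divisors. So~\eqref{eq_iota} becomes
\begin{equation}\label{eq_sum}
\iota(w(l))=\sum_F(-1)^{i(F)}m_F\,\overline{w_F},\qquad\overline{w_F}\in N(Z)^*,
\end{equation}
where $F$ runs over the pieces of $S_l$ and $i(F)$ is the cohomological degree.

Define the \emph{cost} of a piece by $c(F)=\sum_{g\in\Gamma}\ext^1(F,gF)$. For a $(-1)$-curve $e$ we have $u(e)^2=|w(e)|^2-1$, and therefore
\begin{equation}\label{eq_orbit}
\sum_{g\,:\,ge\ne e}e\cdot ge=|\Gamma|\,(|w(e)|^2-1)+|\Gamma_e|.
\end{equation}
For distinct lines, $\ext^1(S_l,S_{l'})=l\cdot l'$. So Lemma~\ref{lem_ineq} bounds the total cost:
\begin{equation}\label{eq_budget}
\sum_Fc(F)\le\sum_{g\in\Gamma}\ext^1(S_l,S_{gl})=|\Gamma|\,(|w(l)|^2-1)+|\Gamma_l|.
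\end{equation}
In the other direction, every piece satisfies
\begin{equation}\label{eq_cost}
c(F)\ge m_F^2\bigl(|\Gamma|\,(|w_F|^2-1)+|\Gamma_F|\bigr).
\end{equation}
For a torsion piece this follows from~\eqref{eq_orbit} and $\ext^1\ge-\chi$. For a bundle, let $v$ be the average of the classes $[gF]$. By~\eqref{eq_pairing}, $\chi(F,v)=\chi(v,v)=1-|w_F|^2$. Summing $\ext^1(F,gF)\ge\hom(F,gF)-\chi(F,gF)$ over $\Gamma$ gives~\eqref{eq_cost}.

\begin{lemma}\label{lem_piece}
The complex $S_l$ has exactly one piece $F_l$ with $\overline{w_{F_l}}\ne0$. It satisfies
$$m_{F_l}=1,\qquad w_{F_l}=(-1)^{i(F_l)}\iota(w(l)),\qquad gF_l\cong F_{gl}.$$
Moreover, $\ext^1(F_l,F_{gl})=\ext^1(S_l,S_{gl})$ for all $g$.
\end{lemma}

\begin{proof}
By~\eqref{eq_sum}, some piece $F$ has $|\overline{w_F}|^2\ge1+1/d$. For $d\le3$ any piece with $\overline{w_F}\ne0$ will do. For $d=4$, the shorter vectors of $D_5^*$ lie in $\Z^5$, and $\iota(w(l))$ does not.

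The group $\Gamma_l$ permutes the pieces of $S_l$. The orbit of $F$ has $q=[\Gamma_l:\Gamma_l\cap\Gamma_F]$ members, all of equal cost, and $q|\Gamma_F|\ge|\Gamma_l|$. By~\eqref{eq_budget} and~\eqref{eq_cost},
$$q\,m_F^2\bigl(|\Gamma|\,(|w_F|^2-1)+|\Gamma_F|\bigr)\le q\,c(F)\le|\Gamma|/d+|\Gamma_l|.$$
Since $|w_F|^2\ge|\overline{w_F}|^2\ge1+1/d$, this forces $q=m_F=1$ and $w_F=\overline{w_F}$. It also shows that $c(F)$ equals the right-hand side of~\eqref{eq_budget}.

Every other piece $F'$ has cost zero. By~\eqref{eq_cost} it has $|w_{F'}|^2<1$, so $\overline{w_{F'}}=0$. Now~\eqref{eq_sum} gives the formula for $w_F$, and uniqueness gives $gF_l\cong F_{gl}$. Finally, $\ext^1(F_l,F_{gl})\le\ext^1(S_l,S_{gl})$ for each $g$, and the two sides have the same sum over $\Gamma$.
\end{proof}

Thus $F_l$ is an exceptional bundle on $Z$ or a line bundle on a $(-1)$-curve of $Y$. The group may have many orbits on lines, and we now link them together.

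\begin{lemma}\label{lem_position}
All the pieces $F_l$ have the same position.
\end{lemma}

\begin{proof}
Let $O$ be an orbit of lines. Their sum has class $-mK_X$ for an integer $m>0$. The pieces $F_l$ with $l\in O$ share a position $p(O)$. For $b\ge1$ put
$$T=T_O^{\oplus b},\qquad F=\bigoplus_{l\in O}F_l^{\oplus b}.$$
Then $F$ is a direct summand of $\Phi(T)_{p(O)}$, and $\ext^1(F,F)=\ext^1(T,T)$ by Lemma~\ref{lem_piece}. By Lemma~\ref{lem_ineq}, all other entries of $\Phi(T)$ are rigid.

The $F_l$ with $l\in O$ are either non-isomorphic stable bundles of equal slope, or line bundles on distinct $(-1)$-curves. Hence $\Ext^2(F,F)=0$ and $\hom(F,F)=\hom(T,T)$. So $\chi(F,F)=\chi(T,T)=-b^2m^2d<0$, and no deformation of $F$ is rigid.

Take a deformation of $F$ over a smooth base with bijective Kodaira--Spencer map. Add the constant complementary summand of the entry, and apply Lemma~\ref{lem_lift}. The Kodaira--Spencer map of the resulting family $\cT$ is injective, and hence bijective by dimension. So $\cT$ covers an open neighbourhood of $T$ in $\cM$. For $T'$ in this neighbourhood, $p(O)$ is the only position at which $\Phi(T')$ has a non-rigid entry.

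For two orbits $O,O'$ and suitable multiplicities $b,b'$, these neighbourhoods meet by Lemma~\ref{lem_connected}. Therefore $p(O)=p(O')$.
\end{proof}

Let $p=(i,\mu)$ be this common position.

\begin{lemma}\label{lem_model}
There are a birational $G$-morphism $Y\to X'$ to a $G$-minimal del Pezzo surface and an equivariant isometry $\theta\colon\Pic X\xrightarrow{\sim}\Pic X'$, taking each line $l$ to a line $e_l$, with the following properties.
\begin{enumerate}
\item If $\mu\in\Q$, then $X'=Z$, and $F_l\cong\Psi(\cO_{e_l}(-1))$ for a Fourier--Mukai embedding $\Psi\colon\bA_Z\to\Db(Z)$ independent of $l$.
\item If $\mu=\infty$, then $Y\to X'$ is an isomorphism over a neighbourhood of the lines, and $F_l$ is a line bundle on $e_l$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma~\ref{lem_bundles}, $F_l$ is an even shift of $\Psi(\cO_{e_l}(-1))$. The functor $\Psi$ preserves $w(c_1)$ up to a fixed sign. So $w(e_l)=\pm\iota(w(l))$, with a sign independent of $l$. Lines generate the Picard group, so $l\mapsto e_l$ extends to an equivariant isometry $\theta$. If $l\cdot l'>0$, then $\chi(F_l,F_{l'})<0$, so $\Ext^1(F_l,F_{l'})\ne0$. The shifts for $l$ and $l'$ are then equal. The intersection graph of the lines is connected, so we can absorb the common shift into $\Psi$.

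(2) Let $e_l\subset Y$ be the support of $F_l$. Then $e_l=u_l+(-1)^i\iota(w(l))$, where $u_l$ is an invariant effective $\Q$-divisor class with $u_l^2=1/d$. For $l\ne l'$, Lemmas~\ref{lem_ineq} and~\ref{lem_position} give
$$l\cdot l'\ge\ext^1(F_l,F_{l'})=e_l\cdot e_{l'}=l\cdot l'-1/d+u_l\cdot u_{l'}.$$
By the Hodge index theorem, $u_l=u_{l'}$. Hence $l\mapsto e_l$ extends to an equivariant isometric embedding $\theta\colon\Pic X\to\Pic Y$.

Write $X$ as a blow-up of $\P^2$ with hyperplane class $L$ and exceptional curves $l_j$. Contract $e_{l_1}$ and $e_{l_2}$. The curve $\theta(L-l_1-l_2)$ becomes a smooth rational curve of square $1$. So $\theta(L)$ defines a birational morphism $Y\to\P^2$. Since $Y$ is good, this is a blow-up of distinct points, and the $e_{l_j}$ are among its exceptional curves.

The remaining exceptional curves are exactly the $(-1)$-curves orthogonal to $\theta(\Pic X)$. They are permuted by $G$ and are disjoint from all the $e_l$. Contracting them gives a $G$-surface $X'$ with $\Pic X'=\theta(\Pic X)$. It has invariant Picard rank one and $K^2=d>0$, so it is a del Pezzo surface.
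\end{proof}

\begin{lemma}\label{lem_iso}
The isometry $\theta$ is induced by an isomorphism $X\to X'$.
\end{lemma}

\begin{proof}
In case (2) of Lemma~\ref{lem_model}, we regard curves on $X'$ as curves on $Y$ and let $\Psi$ be the identity. Fix a pencil of conics $|h|$ on $X$ and a reducible member $l+l'$. We have $F_l\oplus F_{l'}=\Psi(M)$, where $M$ is a torsion-free sheaf of rank one on $e_l+e_{l'}\in|\theta h|$.

By Lemma~\ref{lem_smoothing}, $M$ deforms over a smooth pointed curve $U$ to line bundles $M_s$ on smooth members of $|\theta h|$. Let $\sigma\colon U\to|\theta h|$ be the support map. After shrinking $U$, the objects $\Psi(M_s)$ form a flat family of sheaves. Add the other pieces of $S_l$ and $S_{l'}$ at the position $p$. This gives a deformation $\cV$ of $(S_l\oplus S_{l'})_p$.

For almost all $s$, the sheaf $\Psi(M_s)$ is the only non-rigid indecomposable summand of $\cV_s$, and it determines $\sigma(s)$. So Lemma~\ref{lem_pencil} applies. It gives an isomorphism $\varphi\colon|h|\to|\theta h|$ that takes $l+l'$ to $e_l+e_{l'}$.

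For almost all $t$, the point $\varphi(t)$ is read off from the non-rigid indecomposable summand of $(E_t)_p$. Hence $\varphi$ does not depend on the chosen reducible member. We conclude by Lemma~\ref{lem_marked}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_good}]
If $\mu\in\Q$, then $X'=Z$ and Lemma~\ref{lem_iso} finishes the proof.

If $\mu=\infty$, let $\Phi'\colon\bA_{X'}\to\Db(Y)$ be $\rho$ followed by the pull-back. By Lemma~\ref{lem_lattice}, $(X',Y,Z,\Phi')$ is an embedding datum. By~\eqref{eq_rho}, its complexes $S_l$ are shifted line bundles, so they have no torsion pieces. The first case gives an isomorphism $X'\to Z$ that is equivariant on Picard groups. Compose it with the isomorphism of Lemma~\ref{lem_iso}.
\end{proof}

\subsection{Algebraically closed field case}

\begin{theorem}\label{th_G}
Let $X$ be a $G$-minimal del Pezzo surface of degree $\le4$ and let $Y$ be a rational $G$-surface. The following are equivalent:
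\begin{enumerate}[label=(\alph*)]
\item every $G$-minimal model of $Y$ is $G$-isomorphic to $X$;
\item $Y$ is $G$-birational to $X$;
\item there is an equivariant embedding $\bA_X\to\Db(Y)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (a) implies (b), and it implies (c) by pull-back.

Assume (c), and let $Z$ be a $G$-minimal model of $Y$. Propositions~\ref{prop_deform} and~\ref{prop_good} give an isomorphism $X_\eta\to Z_\eta$ inducing an equivariant isometry $\theta\colon\Pic X\to\Pic Z$. Present $\cX$ and $\cZ$ as blow-ups of $\P^2_R$ along sections, compatibly with $\theta$. Normalise the sections as in the proof of Lemma~\ref{lem_marked}. The coordinates $x_j,y_j\in R$ of the two families agree in $\overline K$, so they agree in $R$ and in $\kk$. Hence $\theta$ is induced by an isomorphism $\phi\colon X\to Z$. For $g\in G$, the isomorphism $g\phi g^{-1}$ is $\kk$-linear and also induces $\theta$. By the uniqueness in Lemma~\ref{lem_marked} it equals $\phi$. This proves (a).

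Assume (b). Choose a $G$-surface $\tilde Y$ with birational $G$-morphisms to $X$ and to $Y$. Then $\tilde Y$ satisfies (c). Every $G$-minimal model of $Y$ is a $G$-minimal model of $\tilde Y$, so (a) follows.
\end{proof}

\subsection{Arbitrary field case}

\begin{theorem}\label{th_field}
Let $\kk$ be any field of characteristic zero. Let $X$ be a del Pezzo surface of Picard rank one and degree $\le4$ over $\kk$, and let $Y$ be a geometrically rational surface. Then conditions \textup{(a)}, \textup{(b)}, \textup{(c)} of Theorem~\ref{introB} are equivalent.
\end{theorem}

\begin{proof}
Again (a) implies (b) and (c). Put $G=\Gal(\bar\kk/\kk)$. A $G$-morphism $Y_{\bar\kk}\to X_{\bar\kk}$ descends to $\kk$. By Theorem~\ref{th_G}, it remains to extend an embedding $\Phi$ to $\bar\kk$ equivariantly. We use scalar extension of triangulated categories, as in~\cite{So}.

Let $L/\kk$ be a finite Galois extension and let $q\colon Y_L\to Y$ be the projection. The functor $q_*$ identifies $\Db(Y_L)$ with the category of objects $E\in\Db(Y)$ equipped with a $\kk$-algebra map $L\to\End E$. The inverse takes $E$ to the summand of $q^*E$ on which the two actions of $L$ agree. A triangle is a direct summand of its image under $q^*q_*$. So it is distinguished exactly when its image under $q_*$ is.

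The same description holds for $\bA_{X_L}$. Hence $\Phi$ induces an exact embedding $\bA_{X_L}\to\Db(Y_L)$. It is equivariant, because the Galois group acts by twisting the map $L\to\End E$. We now pass to the colimit over $L$.
\end{proof}

\subsection{An application to the categorical Torelli problem}

\begin{corollary}
Let $X,Y$ be del Pezzo surfaces of Picard rank one and degree $\le4$ over a field of characteristic zero. If $X$ and $Y$ are birational, or if $\bA_X$ embeds into $\bA_Y$, then $X\cong Y$. The same holds equivariantly for $G$-minimal del Pezzo surfaces of degree $\le4$.
\end{corollary}

\begin{proof}
The surface $Y$ admits no non-trivial contraction. Apply Theorem~\ref{th_field} or Theorem~\ref{th_G}.
\end{proof}

\section{Conic bundles}\label{sec_conic}

For a conic bundle we must recover the Brauer class of the generic fibre as well as the discriminant. Let $S$ be a surface over a field $K$, and let $E\in\Db(S_{\overline K})$ satisfy $\End E=\overline K$. If the isomorphism class of $E$ is Galois invariant, then isomorphisms $gE\cong E$ define a $2$-cocycle, and so a class $\ob(E)\in\Br K$. For a line bundle of odd degree on a conic defined over $K$, this is the class of the conic. A $\overline K$-linear functor commuting with the Galois action preserves $\ob$, provided that the image again has only scalar endomorphisms.

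\begin{prop}\label{prop_conic}
Let $G=\Gal(\overline K/K)$. Consider an embedding datum over $\overline K$ with conic bundles $X\to C$ and $f\colon Z\to B$, where $Y\to Z\to B$ is defined over $K$ and $Y$ is good. There is an isomorphism $\varphi\colon C\to B$ over $\overline K$ that matches the discriminants and has the following property. For almost all $t\in C$, if $E_t$ is Galois invariant, then $\varphi(t)$ is a $K$-point and $\ob(E_t)$ is the class of the conic $Z_{\varphi(t)}$.
\end{prop}

\begin{proof}
We keep the notation of Section~\ref{sec_good}. The torsion pieces are defined as before and satisfy~\eqref{eq_cost}. The right-hand side of~\eqref{eq_budget} is now $|\Gamma_l|$. A non-zero bundle entry $V$ of $S_l$ restricts to $\cO(a)^{\oplus r}$ on a general fibre. We twist the entries at each position by a fixed power of $\omega_Z$, so that $a\in\{-1,0\}$.

\emph{Step 1: the case $a=-1$ does not occur.} In this case $f_*V=0$ and $R^1f_*V$ is torsion, so $\chi(V)\le0$. The average $v$ of the classes $[gV]$ has $c_1(v)\in\frac r2K_Z+\Q H$. By~\eqref{eq_RR},
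$$\chi(v,v)=2r\chi(V)-r^2(1-K_Z^2/4)<0.$$
Since $V$ is $\Gamma_l$-invariant,
$$\sum_g\ext^1(V,gV)\ge|\Gamma_l|-|\Gamma|\,\chi(v,v)>|\Gamma_l|.$$
This contradicts Lemma~\ref{lem_ineq}.

\emph{Step 2: local pieces.} Let $V,V'$ be bundles that are trivial on a general fibre. The sheaf $R^1f_*\cHom(V,V')$ is torsion and commutes with base change. So the Leray sequence gives
\begin{equation}\label{eq_fibres}
\ext^1(V,V')\ge\sum_{s\in B}h^1\bigl(Z_s,\cHom(V,V')|_{Z_s}\bigr).
\end{equation}
A bundle on a smooth or nodal conic is a sum of line bundles, see~\cite{MT}. Let $V$ be an entry of $S_l$. It is rigid, so by~\eqref{eq_fibres} all summands of each $V|_{Z_s}$ have total degree zero. A non-trivial summand $F$ is therefore the restriction of $\cO(me)$, where $e\subset Z_s$ is a line and $m>0$. We call it a \emph{local piece}, and put $m_F=m$, $w_F=w(e)$ and $\Gamma_F=\Gamma_e$.

Formula~\eqref{eq_sum} holds with the sum taken over torsion and local pieces, because $w(c_1V)$ is determined by the degrees of $V$ on lines. Exactly $|\Gamma_e|$ elements $g$ exchange the components of $Z_s$, and for each of them $h^1(\cHom(F,gF))=2m-1$. We define the cost of $F$ to be $(2m-1)|\Gamma_e|$. By~\eqref{eq_fibres}, the bound~\eqref{eq_budget} remains true.

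By~\eqref{eq_sum}, some piece $F$, with curve $e$, has $\overline{w_F}\ne0$. Its cost is at least $|\Gamma_e|$. Equality forces $m_F=1$ and $w_F=\pm\varepsilon_j$ for some $j$. The $\Gamma_l$-orbit of $F$ thus costs at least $|\Gamma_l|$. So equality holds, and all pieces outside this orbit have cost zero. They are torsion pieces and contribute nothing to~\eqref{eq_sum}.

By rigidity, the curves of the pieces in the orbit are pairwise disjoint. Since $u(e)^2=0$, their vectors $w$ are pairwise orthogonal. The sum of these vectors has norm $1$ by~\eqref{eq_sum}, so the orbit consists of one piece $F_l$.

Let $l+l'$ be a singular fibre of $X$, and choose $g$ with $gl=l'$. Then $F_{l'}=gF_l$ has the same position $p$ as $F_l$. Its curve $e'=ge$ satisfies $w(e')=-w(e)$. So $e+e'=2u(e)$ is an invariant class of square zero, and $e\cdot e'=1$. It follows that the entry of $S_l\oplus S_{l'}$ at $p$ has $\ext^1\ge2$. By Lemma~\ref{lem_ineq}, all its other entries are rigid.

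\emph{Step 3: smoothing a singular fibre.} Suppose first that $F_l$ is a local piece of the entry $V$. Then $V$ has no $H^1$ on any fibre, so $f_*V$ commutes with base change. Let $Q(V)$ be the cokernel of the injection $f^*f_*V\to V$. It is a pure sheaf. It restricts to $\cO_e(-1)$ on the fibre $e+e'$, and it vanishes on the other fibres. Since $c_1(V)\cdot e=-1$, we get $Q(V)=\cO_e(-1)$.

So $(S_l\oplus S_{l'})_p$ is an extension of $M=\cO_e(-1)\oplus\cO_{e'}(-1)$ by a bundle $P$ pulled back from $B$. By Lemma~\ref{lem_smoothing}, $M$ deforms to sheaves $\cO_{Z_{\sigma(s)}}(-1)$. As $\Ext^2(M,P)=0$, the extension deforms to bundles $\cV_s$ with
$$Q(\cV_s)=\cO_{Z_{\sigma(s)}}(-1).$$
Thus $\cV_s$ determines $\sigma(s)$, and it is non-trivial of degree zero on $Z_{\sigma(s)}$. By~\eqref{eq_fibres}, the hypotheses of Lemma~\ref{lem_pencil} hold.

Suppose next that $F_l=\cO_e(b)$ is a torsion piece. Then $F_{l'}=\cO_{e'}(b)$, and $|e+e'|$ defines an equivariant fibration $Y\to C'$ in rational curves. Deform $F_l\oplus F_{l'}$ to line bundles of degree $2b+1$ on its smooth fibres, keeping the other pieces constant. Lemma~\ref{lem_pencil} applies again.

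In both cases, for almost all $t$, the position $p$ is the only one at which $E_t$ has a non-rigid entry. That entry determines the corresponding fibre of $Z\to B$ or of $Y\to C'$. So the case, the pencil, and the isomorphism given by Lemma~\ref{lem_pencil} do not depend on the singular fibre $l+l'$.

\emph{Step 4: the Brauer class.} In the local case we have obtained $\varphi\colon C\to B$ matching the discriminants. The functor $E\mapsto Q(E_p)$ commutes with the Galois action and takes $E_t$ to $\cO_{Z_{\varphi(t)}}(-1)$. This proves the proposition in that case.

In the torsion case we have obtained $\varphi_1\colon C\to C'$. The subsheaf of $(E_t)_p$ supported on the fibre over $\varphi_1(t)$ is a line bundle of odd degree. So if $E_t$ is invariant, this fibre is defined over $K$ and its class is $\ob(E_t)$.

Let $X'\to C'$ be a relatively minimal model of $Y\to C'$ over $K$. The $n$ fibres $e+e'$ survive in $X'$, because their components are conjugate. Let $\Phi'\colon\bA_{X'}\to\Db(Y)$ be $\rho$ followed by the pull-back. By Lemma~\ref{lem_lattice}, $X'$ has exactly $n$ singular fibres, and $\Phi'$ gives an embedding datum. By~\eqref{eq_rho} this datum falls under the local case, which gives $\varphi_2\colon C'\to B$. The functor $\Phi'$ is defined over $K$, so it preserves $\ob$. Therefore $\varphi=\varphi_2\varphi_1$ has the required properties.
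\end{proof}

\begin{theorem}\label{th_conic}
Let $\kk$ be any field of characteristic zero. Let $X\to C$ be a relatively minimal conic bundle over a smooth conic, with $K_X^2\le2$. A geometrically rational surface $Y$ is birational to $X$ if and only if there is an embedding $\Phi\colon\bA_X\to\Db(Y)$ of Fourier--Mukai type.
\end{theorem}

\begin{proof}
If $Y$ is birational to $X$, then $\bA_X$ is an atom of $Y$ by~\cite[Prop.~5.1]{ESS}; see also~\cite{BD}. The embedding is composed of pull-backs, mutations and projections, so it is of Fourier--Mukai type.

Conversely, let $\Phi$ be given. It remains an embedding after any field extension~\cite{Ku11}. By Lemma~\ref{lem_lattice}, a minimal model of $Y$ is a conic bundle $Z\to B$ of the same degree as $X$. Put $\kk_0=\kk(C)$. Let $t\in C(\kk_0)$ be the generic point, and let $\beta\in\Br\kk_0$ be the class of the conic $X_t$. As $\kk$ is algebraically closed in $\kk_0$, extension to $\kk_0$ does not change the image of the Galois action on the Picard groups.

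Apply Proposition~\ref{prop_deform} in situation (2) of Section~\ref{sec_deform}. Then $\tilde G$ is the absolute Galois group of the fraction field $K$ of $R_0$. Proposition~\ref{prop_conic} gives an isomorphism $\varphi$ between the bases of $X_\eta$ and $Z_\eta$. Each discriminant consists of $n\ge6$ sections over $R$ with distinct reductions, and $\varphi$ matches them. So $\varphi$ extends to an isomorphism over $R$. Its reduction $\varphi_0$ matches the discriminants of $X$ and $Z$, and is therefore defined over $\bar\kk$.

Consider the complexes on the versal family over $R_0$ that have only scalar endomorphisms and no negative self-extensions. They form a $\mathbb G_m$-gerbe over an algebraic space~\cite[\S4]{Li}. The complex $E_t$ defines a $\kk_0$-point of this space, where the gerbe has class $\beta$. Since $\ext^1(E_t,E_t)=1$ and $\ext^2(E_t,E_t)=0$, the space is smooth of relative dimension one at this point. So infinitely many $R_0$-sections pass through it.

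Over $R$, each section is represented by a lift of $E_t$. The lift lies in the image of $\Phi_R$, because its closed fibre does. Hence it equals $\Phi_R(\cO_{\cX_{\tilde t}}(-1))$ for an $R$-point $\tilde t$ reducing to $t$. Its geometric generic fibre $E_{\tilde t}$ is Galois invariant. Since $\Br R_0=\Br\kk_0$, we have $\ob(E_{\tilde t})=\beta_K$.

Distinct sections give distinct points $\tilde t$, so we can avoid the finite set excluded in Proposition~\ref{prop_conic}. Then $\varphi(\tilde t)$ is defined over $R\cap K=R_0$. The fibre of $\cZ$ over it is a smooth conic over $R_0$, with generic class $\beta_K$. The map $\Br R_0\to\Br K$ is injective. Reducing to the closed point, we find that $\varphi_0(t)$ is a $\kk_0$-point and that $Z_{\varphi_0(t)}$ has class $\beta$.

Since $t$ is the generic point of $C$, the first statement means that $\varphi_0\colon C\to B$ is defined over $\kk$. The second means that it identifies the generic fibres of $X$ and $Z$ up to isomorphism. Thus $X$ is birational to $Z$, and hence to $Y$.
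\end{proof}

\end{document}
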